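# Resolutions of PROPs with a distributive law

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct free resolutions of the PROP defined by a mixed distributive law between two operads. For arbitrary operads and an arbitrary law, the generators come from the two operadic bar constructions. For reduced operads, either bar construction may be replaced by the generators of the minimal model. Both may be replaced if the law joins each input to each output by at most one path. This extends the theorem of Markl and Voronov from dioperadic rules between Koszul quadratic operads to rules of any genus between any reduced operads. The bound is sharp: we give a rule with two paths, between Koszul quadratic operads, whose PROP has no minimal model.

## Introduction

Many kinds of bialgebras are assembled from an operad $\mathcal P$ of products, an operad $\mathcal Q$ of coproducts, and a rule that rewrites a coproduct of a product in terms of products of coproducts. T. Fox and M. Markl [6] called such a rule a mixed distributive law. The deformation theory of these bialgebras is read off from a free resolution of their PROP. Small resolutions are hard to find, because free PROPs are usually infinite dimensional in each biarity, and the inductive construction of a differential may produce infinite sums of graphs.

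Developing an idea of M. Kontsevich, Markl and A. A. Voronov [14, Theorem 37] found the minimal model when $\mathcal P$ and $\mathcal Q$ are binary quadratic Koszul operads and the rule is *dioperadic*, that is, written with trees. The model is a graph complex. They also treated the rule of genus one for associative bialgebras, following [13]. They expected that, in general, a perturbation of a ½PROP has a minimal model obtained by perturbing that of the ½PROP, and they pointed to convergence as the difficulty.

Later criteria mostly concern quadratic presentations. B. Vallette [16] treated distributive laws of quadratic properads. S. Merkulov and Vallette [15] showed that the theorem of [14] does not extend to all Koszul dioperads, and A. Khoroshkin [9] recently gave a new sufficient condition for quadratic dioperads. The closest result for nonquadratic rules that we know is the theory of homotopy Koszul properads in [15]. It assumes connected relations, a Koszul quadratic part, and an auxiliary grading with finite dimensional pieces.

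This paper treats all mixed distributive laws. Call a law *simple* if each of its terms contains at most one directed path from any input to any output. Dioperadic rules and the bialgebra rule are simple. Theorem 3 gives a resolution with the expected generators for every simple law between reduced operads. The operads need not be Koszul, quadratic or finitely generated, and the law may be inhomogeneous and disconnected. For connected laws the resolution is a minimal model.

Theorem 4 drops all hypotheses at the cost of a larger space of generators. The law is arbitrary, and the operads may have constants and unary operations. For reduced operads, only one of the two sides has to be enlarged.

One would like a minimal model for every law between Koszul operads. Theorem 5 shows that there need not be one, already for a connected rule of genus one with at most two paths between an input and an output. So the bound of one path in Theorem 3 cannot be raised, and the remaining bar construction in Theorem 4 cannot be replaced by the minimal generators. We do not decide which individual nonsimple laws have minimal models.

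Counting paths is Kontsevich's idea, and the unperturbed complex is essentially that of [13, 14]. Perturbing a resolution along a well-founded order goes back to G. Bergman [2] and D. Anick [1]; see [5] for operads. Termination proofs that propagate labels through a graph are familiar from rewriting theory [7]. For associative algebras, a failure related to Theorem 5 was found by A. Conner and P. Goetz [3].

**Table of contents:**

1. PROPs and distributive laws
2. The zero law
3. Perturbations along a well-founded order
4. Minimal models for simple laws
5. Arbitrary laws
6. A PROP with no minimal model

## 1. PROPs and distributive laws

We work over a field $k$ of characteristic zero. An element of biarity $(m,n)$ has $m\ge0$ outputs and $n\ge0$ inputs. A *graph* is finite and directed, with labeled legs and no directed cycles. It may be disconnected and may contain strands without vertices. The flow goes upward.

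The free PROP $\Gamma(E)$ on a collection $E$ of $(\Sigma_m,\Sigma_n)$-bimodules consists of *finite* linear combinations of graphs decorated by $E$. A *free resolution* of a PROP $\mathsf B$ concentrated in degree $0$ is a homology isomorphism $(\Gamma(E),\partial)\to\mathsf B$, with $E$ in degrees $\ge0$. As in [13, 14], it is a *minimal model* if all terms of $\partial(E)$ have at least two vertices.

The *path matrix* $M(G)$ of a graph records the number of directed paths from each input to each output. We call $G$ *simple* if all its entries are at most $1$. A *½-tree* is a tree for which all entries equal $1$. These trees span the free ½PROP [14, Proposition 22].

Operads are unital and concentrated in degree $0$. An operad $\mathcal P$ is *reduced* if $\mathcal P(0)=0$ and $\mathcal P(1)=k$. A reduced operad has a minimal model $\Gamma_{\rm Op}(X)\to\mathcal P$, with $X$ in arities $\ge2$ and degrees $\ge0$ [12].

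Let $\mathcal P\boxtimes\mathcal Q$ be the span of *two-level graphs*. Such a graph has one vertex at each input, decorated by an element of $\mathcal Q$ read as a cooperation, and one vertex at each output, decorated by an element of $\mathcal P$. Its internal edges run from vertices of the first kind to vertices of the second. Vertices decorated by the unit may be erased.

**Definition 1.** A *mixed distributive law* between $\mathcal P$ and $\mathcal Q$ is a PROP $\mathsf B$ with operad maps $\mathcal P\to\mathsf B(1,-)$ and $\mathcal Q\to\mathsf B(-,1)$ such that composition $\mathcal P\boxtimes\mathcal Q\to\mathsf B$ is bijective. We write $\lambda(q,p)\in\mathcal P\boxtimes\mathcal Q$ for the expansion of $q\circ p$. The law is *simple*, *connected* or *dioperadic* if every $\lambda(q,p)$ is a combination of simple graphs, connected graphs or trees, respectively.

This is the notion of [6], in the form used by S. Lack [10]. For reduced operads, simplicity may be checked on generators; see Remark 12.

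**Example 2.** Every reduced Hopf operad $\mathcal P$ has a simple connected law with $\mathcal Q=\mathcal{A}ss$. In Sweedler notation it reads
$$\Delta\, p(v_1,\dots,v_n)=p'(v_1',\dots,v_n')\otimes p''(v_1'',\dots,v_n'').$$
The rule $\Delta(uv)=u\otimes v+uv'\otimes v''+u'\otimes u''v$ of unital infinitesimal bialgebras [11] is simple and disconnected.

For graded collections $X$ and $Y$, put
$$\Xi(X,Y):=X\oplus Y\oplus{\uparrow}(Y\otimes X).$$
Here $X(n)$ has biarity $(1,n)$ and $Y(m)$ has biarity $(m,1)$. For $q\in Y(m)$ and $p\in X(n)$, the element $[q|p]$ of the last summand has biarity $(m,n)$ and degree $|q|+|p|+1$.

Choose a complement $\overline{\mathcal P}$ of the unit in $\mathcal P$. Let $B\mathcal P$ be the collection underlying the desuspended reduced bar construction. It is spanned by rooted trees with at least one vertex, decorated by $\overline{\mathcal P}$, with each internal edge in degree $1$.

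The following three theorems are proved in Sections 4, 5 and 6.

**Theorem 3.** *Let $\mathsf B$ be a simple law between reduced operads whose minimal models are generated by $X$ and $Y$. Then $\mathsf B$ has a free resolution $(\Gamma(\Xi(X,Y)),\partial)$ in which the differential of each generator is a combination of simple graphs other than corollas.*

*If the law is connected, the resolution can be chosen to be a minimal model. If it is dioperadic, all these graphs can moreover be chosen to be trees.*

**Theorem 4.** *Let $\mathsf B$ be any mixed distributive law between any operads $\mathcal P$ and $\mathcal Q$.*

*(i) The PROP $\mathsf B$ has a free resolution generated by $\Xi(B\mathcal P,B\mathcal Q)$.*

*(ii) If $\mathcal Q$ is reduced and $Y$ generates its minimal model, then $\mathsf B$ has a free resolution generated by $\Xi(B\mathcal P,Y)$. The same holds with the roles of $\mathcal P$ and $\mathcal Q$ exchanged.*

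For finitely generated reduced operads, these spaces of generators are finite dimensional in each biarity.

**Theorem 5.** *There are finitely generated binary quadratic Koszul operads $\mathcal P$, $\mathcal Q$ and a connected law $\mathsf B$ between them with the following properties.*

*(i) The PROP $\mathsf B$ is presented by the relations of $\mathcal P$ and $\mathcal Q$ and the relations $q\circ p=\lambda(q,p)$ for binary generators $p$, $q$.*

*(ii) The graphs in these relations have genus at most one, and at most two paths from any input to any output.*

*(iii) The PROP $\mathsf B$ has no minimal model. Nor does it have any free resolution generated by $\Xi(X,Y)$, where $X$ and $Y$ generate the minimal models of $\mathcal P$ and $\mathcal Q$.*

## 2. The zero law

Let $\Gamma_{\rm Op}(X)$ and $\Gamma_{\rm Op}(Y)$ be free resolutions of operads $\mathcal P'$ and $\mathcal Q'$. Assume that every term of their differentials has at least one vertex.

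In a graph decorated by $X\oplus Y$, call an edge *mixed* if it runs from an $X$-vertex to a $Y$-vertex. Such an edge is the only output of its source and the only input of its target. Hence mixed edges are pairwise disjoint, and contracting some of them creates no directed cycle.

Let $\theta$ be a symbol of biarity $(1,1)$ and degree $1$, and write $[q|p]=q\circ\theta\circ p$. This identifies $\Gamma(\Xi(X,Y))$ with the span of graphs decorated by $X\oplus Y$ in which some mixed edges carry the *mark* $\theta$. Define $\partial_0$ by the given differentials on $X$ and $Y$ and by $\partial_0\theta=\mathrm{id}$.

**Proposition 6.** *The complex $(\Gamma(\Xi(X,Y)),\partial_0)$ is acyclic in positive degrees, and its homology in degree $0$ is $\mathcal P'\boxtimes\mathcal Q'$.*

*Proof.* The differential preserves the number $r$ of mixed edges, marked or not. The marks on a graph form an element of the exterior algebra on its mixed edges. Let $s$ be multiplication by the sum of these edges. Then $s$ anticommutes with the differentials of $X$ and $Y$, and $\partial_0s+s\partial_0=r\cdot\mathrm{id}$. So the summands with $r>0$ are acyclic.

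If $r=0$, every $X$-vertex leads through $X$-vertices to an output, and every $Y$-vertex is reached from an input through $Y$-vertices. This summand is therefore $\Gamma_{\rm Op}(X)\boxtimes\Gamma_{\rm Op}(Y)$. Its homology is $\mathcal P'\boxtimes\mathcal Q'$ by the theorems of Künneth and Maschke. ∎

If $X$ and $Y$ generate minimal models, we obtain a minimal model of the *zero law*, in which $q\circ p=0$ for all generators.

**Example 7.** Marks also give the standard resolutions of operads with quadratic monomial relations. Call an edge of a decorated tree *forbidden* if its two ends form a relation. Trees with some forbidden edges marked form a free dg operad, generated by the trees with all internal edges marked. The homotopy $s$ shows that this is a resolution.

We shall use two cases. In the first, the generators are $\overline{\mathcal P}$ and all edges are forbidden. Then $\Gamma_{\rm Op}(B\mathcal P)$ resolves $k\oplus\overline{\mathcal P}$ with zero compositions on $\overline{\mathcal P}$. In the second, the generators have no symmetries and the relations have the form $u\circ_1v=0$. Such an operad is Koszul, since the differential of its resolution is quadratic.

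## 3. Perturbations along a well-founded order

Let $\Gamma=\Gamma(\Xi)$ be a nonnegatively graded free PROP with a differential $\partial_0$ that is acyclic in positive degrees. Suppose that $\Xi$, and hence $\Gamma$, is graded by a PROP $S$ in the category of sets, and that $\partial_0$ preserves this grading. We call the elements of $S$ *shapes* and write $\Gamma_j^\sigma$ for the part of degree $j$ and shape $\sigma$.

A *context* is a map of the form $K[\sigma]=\rho\circ(\sigma\otimes\mathrm{id}^{\otimes r})\circ\rho'$, with $\rho,\rho'\in S$.

**Definition 8.** A strict partial order $\prec$ on each $S(m,n)$ is *admissible* if it has no infinite descending chain and $\sigma\prec\tau$ implies $K[\sigma]\prec K[\tau]$ for every context. A *perturbation* of $\partial_0$ is a derivation $\partial$ of degree $-1$ such that $\partial-\partial_0$ maps $\Xi^\sigma$ into $\Gamma^{\prec\sigma}:=\bigoplus_{\tau\prec\sigma}\Gamma^\tau$.

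The difference $\partial-\partial_0$ then lowers shapes on all of $\Gamma$. Any function $\mathrm{rk}$ from $S$ to a well-ordered set defines an admissible order:
$$\sigma\prec\tau\iff \mathrm{rk}\,K[\sigma]<\mathrm{rk}\,K[\tau]\ \text{ for all contexts }K.\tag{1}$$

Fix an admissible order and a complement $N$ of $\partial_0\Gamma_1$ in $\Gamma_0$ that is graded by shapes. We call its elements *normal forms*.

**Proposition 9.** *Let a perturbation $\partial$ be given on $\Xi_1$, and put $\mathsf A=\Gamma_0/\partial\Gamma_1$. Then $N\to\mathsf A$ is surjective, and the following conditions are equivalent.*

*(a) The map $N\to\mathsf A$ is bijective.*

*(b) For every $\xi\in\Xi_2^\sigma$, we have $\partial\partial_0\xi\in\partial(\Gamma_1^{\prec\sigma})$.*

*(c) The map $\partial$ extends to a perturbation on $\Gamma$ with $\partial^2=0$.*

*Every extension as in (c) is a free resolution of $\mathsf A$.*

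*Proof.* Consider a process that repeatedly removes an element from a finite set of shapes and adds only finitely many smaller ones. Every such process stops, by König's lemma; see also [4]. We apply this to two reductions.

First, let $z\in\Gamma_0$. If a component $z^\sigma$ is not normal, choose $w\in\Gamma_1^\sigma$ with $z^\sigma-\partial_0w\in N$, and replace $z$ by $z-\partial w$. This makes the component at $\sigma$ normal and otherwise changes only components of smaller shape. The process stops, so $z$ is a normal form plus a boundary. In particular, $N\to\mathsf A$ is onto.

Second, let $j\ge1$, and suppose that $\partial$ is defined and squares to zero on generators of degree at most $j+1$. Let $z\in\Gamma_j$ be a cycle and $\sigma$ a maximal shape occurring in $z$. Then $\partial_0z^\sigma=0$, so $z^\sigma=\partial_0w$ for some $w\in\Gamma_{j+1}^\sigma$. Replace $z$ by $z-\partial w$ and repeat. The process stops, so $z$ is a boundary.

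In both reductions, if $z\in\Gamma^{\prec\tau}$, then all the elements $w$ used lie in $\Gamma^{\prec\tau}$.

Assume (a), and let $\xi\in\Xi_2^\sigma$. The element $\partial\partial_0\xi=(\partial-\partial_0)\partial_0\xi$ lies in $\Gamma_0^{\prec\sigma}$ and vanishes in $\mathsf A$. The first reduction therefore takes it to zero, which gives (b).

Assume (b). We extend $\partial$ by induction on the degree. For $\xi\in\Xi^\sigma_{j+2}$, there is $w\in\Gamma_{j+1}^{\prec\sigma}$ with $\partial w=\partial\partial_0\xi$. For $j=0$ this is (b). For $j\ge1$ it follows from the second reduction, because $\partial\partial_0\xi$ is a cycle in $\Gamma_j^{\prec\sigma}$. Choose $w$ linearly in $\xi$, average this choice over $\Sigma_m\times\Sigma_n$, and set $\partial\xi=\partial_0\xi-w$. This gives (c).

Assume (c), and suppose $\partial w\in N$. If $\sigma$ is a maximal shape in $w$, then $\partial_0w^\sigma=(\partial w)^\sigma$ belongs to $N\cap\partial_0\Gamma_1=0$. Thus $w^\sigma=\partial_0u$ for some $u\in\Gamma_2^\sigma$, and we may replace $w$ by $w-\partial u$ without changing $\partial w$. The process ends at $w=0$, which proves (a).

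The last assertion follows from the second reduction. ∎

**Remark 10.** We record three complements.

(i) If a PROP map $\Gamma_0\to\mathsf B$ kills $\partial\Xi_1$ and is bijective on $N$, then (a) holds and $\mathsf A\cong\mathsf B$.

(ii) At each step of the induction, any equivariant choice of $w$ is allowed.

(iii) Suppose that $\partial_0$ and $\partial|_{\Xi_1}$ preserve a second grading by a PROP in sets. Add it to the shape, and compare only shapes with equal second grading. The order stays admissible, so the extension can be chosen to preserve that grading. An example is the partition of the legs by connected components.

## 4. Minimal models for simple laws

Consider graphs in which every vertex has at least one input and one output. Let $e(G)$ be the number of edges, including legs and strands, minus the number of vertices. For a connected graph of biarity $(m,n)$ and genus $g$, it equals $m+n-1+g$.

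Define the shape of $G$ as the pair $(M(G),e(G))$. The shape of a composite depends only on the shapes of its factors. Put $(M',e')\prec(M,e)$ if $M'\le M$ entrywise and $M'\ne M$, or if $M'=M$ and $e'>e$.

**Lemma 11.** *The number $e(G)$ is at most the total number of paths from inputs to outputs, and the order $\prec$ is admissible. The graphs of smaller shape than a corolla are exactly the simple graphs that are not ½-trees.*

*Proof.* A *flow* is a rational function on the edges for which inflow equals outflow at each vertex. Flows form a space of dimension at least $e(G)$.

A nonnegative flow is a combination of paths from inputs to outputs. Indeed, an edge of positive flow extends in both directions to a path of such edges, and subtracting a multiple of this path shrinks the support. The sum of all paths is positive on every edge, so any flow becomes nonnegative after adding a multiple of it. Thus paths span all flows, which gives the inequality.

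In a descending chain, the matrix drops only finitely often. While it stays constant, $e$ increases and is bounded. Hence the chain is finite.

Path matrices have no zero row or column. So multiplying by them, or taking a block sum, preserves the relation "$M'\le M$ and $M'\neq M$". A context changes $e$ by a constant. This proves admissibility.

Finally, a graph whose path matrix consists of ones is connected. It has $e>m+n-1$ exactly when it is not a tree. ∎

*Proof of Theorem 3.* Start from the complex of Proposition 6. Its differential replaces a vertex by ½-trees, so it preserves shapes. Equivariant sections $\mathcal P\to\Gamma_{\rm Op}(X_0)$ and $\mathcal Q\to\Gamma_{\rm Op}(Y_0)$ identify $\mathcal P\boxtimes\mathcal Q$ with a space $N$ of normal forms. Put $\partial=\partial_0$ on $X_1$ and $Y_1$, and
$$\partial[q|p]=q\circ p-\lambda(q,p),\qquad p\in X_0,\ q\in Y_0.\tag{2}$$

The terms of $\lambda(q,p)$ are simple and have at least two inputs and two outputs. If such a two-level graph joins every input to every output, it contains a cycle. So no term is a ½-tree, and (2) is a perturbation by Lemma 11.

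The map $\Gamma_0\to\mathsf B$ kills $\partial\Xi_1$ and is bijective on $N$. Proposition 9 and Remark 10(i) give the resolution, and Lemma 11 describes its terms.

If the law is connected, apply Remark 10(iii) to the partition of the legs. The differential of a generator then consists of connected graphs with at least three legs, none of them a corolla. Each has at least two vertices, so the model is minimal. If the law is dioperadic, preserve $e$ as well. All terms are then trees. ∎

**Remark 12.** Suppose that $\lambda(q,p)$ is simple for $p$ and $q$ in generating sets of the reduced operads. By Lemma 11, repeatedly rewriting mixed edges terminates and never increases the path matrix. Hence the whole law is simple.

For binary quadratic Koszul operads, $\Xi(X,Y)(m,n)$ lies in degree $m+n-3$. By condition (b), whether a simple rule on generators defines a law is then decided in biarities $(2,3)$ and $(3,2)$.

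For a dioperadic rule, the cobar differential of [14, Proposition 35] is $\partial_0$ plus trees that are not ½-trees. It is an extension as in (c), so we recover [14, Theorem 37] with its explicit differential.

**Perturbations of ½PROPs.** The same order applies beyond distributive laws. Let $\mathsf s$ be a ½PROP concentrated in degree $0$, with a nonnegatively graded minimal model generated by $\Xi$. The functor $F$ from ½PROPs to PROPs commutes with homology [14, Theorem 4], so $(\Gamma(\Xi),\partial_0)$ resolves $F(\mathsf s)$.

**Theorem 13.** *Add to the relations $\partial_0\xi$, $\xi\in\Xi_1$, equivariantly chosen combinations of simple graphs that are not ½-trees. Suppose that the normal forms of $F(\mathsf s)$ embed in the resulting PROP $\mathsf A$. Then $\mathsf A$ has a free resolution $(\Gamma(\Xi),\partial)$ that is a perturbation of $\partial_0$. If the added graphs are connected, it can be chosen to be a minimal model.*

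*Proof.* By Lemma 11, the new relations form a perturbation on $\Xi_1$. The hypothesis is condition (a). Apply Proposition 9 and Remark 10(iii). ∎

**Example 14.** A variant of the path count applies to the PROP of bialgebras with unit $u$ and counit $\epsilon$. This is a law between two copies of the unital associative operad [10].

Let $\mathcal P'$ be generated by an associative product $\mu$ and a constant $u$ with $\mu(u,-)=\mu(-,u)=0$. By [8, Section 6.1] it is Koszul. The generators $X$ of its resolution are the planar corollas with $n\ge1$ leaves and a set $T$ of leaves capped by $u$, other than the identity. Such a corolla has degree $n-2+|T|$. We claim that the PROP of unital counital bialgebras has a free resolution generated by $\Xi(X,X)$, and hence one with finitely many generators in each degree.

Take as shapes the graphs built from $\mu,\Delta,u,\epsilon$, identifying trees of products, or of coproducts, that have the same leaves. A generator of $X$ has the shape of an $n$-fold product capped at $T$. Let $\pi$ be the number of maximal directed paths. Let $\nu$ be the number of trivalent vertices plus twice the number of univalent ones.

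Regard univalent vertices as legs. With $t$ trivalent vertices and $l$ legs, Lemma 11 gives $(t+l)/2\le\pi$, so $\nu\le4\pi$. We may therefore use (1) with $\mathrm{rk}=(\pi,4\pi-\nu)$, ordered lexicographically.

In every context, the unit and counit axioms and the relation $\epsilon u=1$ lower $\pi$. The rules for $\Delta\mu$, $\Delta u$ and $\epsilon\mu$ preserve $\pi$ and raise $\nu$. The claim follows from Propositions 6 and 9 and Remark 10(i).

## 5. Arbitrary laws

A general law increases the number of paths. We replace this number by an ordinal.

We treat both parts of Theorem 4 together. Put $X=B\mathcal P$. In case (i), put $Y=B\mathcal Q$ and $\kappa=1$. In case (ii), let $Y$ generate the minimal model of $\mathcal Q$ and put $\kappa=0$. Give the bar generators the differential of Example 7, and let $\partial_0$ be as in Section 2.

To obtain the shape of a decorated graph, expand every $[q|p]$ and every bar generator into its tree. Forget marks and decorations, remembering only whether a vertex belongs to $\mathcal P$ or to $\mathcal Q$. In case (ii), also contract the edges between $\mathcal Q$-vertices. The differential $\partial_0$ preserves shapes.

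We use ordinals below $\varepsilon_0$ and their natural sum $\oplus$, which is commutative, associative and strictly increasing. Each such ordinal satisfies $c<\omega^c$. A finite natural sum of ordinals smaller than $\omega^d$ is smaller than $\omega^d$. These facts imply
$$\omega^{c\oplus u}\ge\omega^c\oplus u.\tag{3}$$

Attach a *phantom input* to each $\mathcal P$-vertex without inputs. Given positive labels on the outputs of a shape, label its edges from top to bottom as follows.

- At a $\mathcal P$-vertex with outgoing label $c$, every incoming edge gets $\omega^c$.
- At a $\mathcal Q$-vertex with outgoing labels $c_1,\dots,c_r$, the incoming edge gets $\kappa\oplus c_1\oplus\dots\oplus c_r$.

All labels are positive. In case (ii), they are unaffected by contracting edges between $\mathcal Q$-vertices.

Write $t_1,\dots,t_n$ for the labels of the inputs, and $t_0$ for the natural sum of the labels of the phantom inputs. Define $\mathrm{rk}=t_0\oplus\dots\oplus t_n$, computed with all outputs labeled $1$, and order shapes by (1).

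**Lemma 15.** *Let $\sigma$ and $\sigma'$ have the same biarity. Suppose that, for all positive output labels, their labels $t_i$ and $t'_i$ satisfy one of the following conditions:*

*(A) $t_i'\le t_i$ for $0\le i\le n$, with at least one strict inequality;*

*(B) $n\ge1$ and $t'_i\oplus t'_0<t_i$ for $1\le i\le n$.*

*Then $\sigma'\prec\sigma$.*

*Proof.* Fix a context $K$. The labels it puts on the outputs of $\sigma$ do not depend on $\sigma$. Hence
$$\mathrm{rk}\,K[\sigma]=t_0\oplus\Phi(t_1,\dots,t_n)$$
for a function $\Phi$ that depends only on $K$.

Every edge can be followed down to a real or phantom input. So $\Phi$ is strictly increasing in each variable, which settles (A).

If $t_1$ is replaced by $t_1\oplus u$, then by (3) each label $c$ along such a downward path becomes at least $c\oplus u$. No other label decreases. Therefore (B) gives
$$\Phi(t_1,\dots,t_n)>\Phi(t_1'\oplus t_0',t_2',\dots,t_n')\ge\Phi(t_1',\dots,t_n')\oplus t_0'.$$
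This is the required inequality of ranks. ∎

*Proof of Theorem 4.* By Proposition 6, we may take $N=\mathcal P\boxtimes\mathcal Q$ as the space of normal forms. In case (ii) this uses an equivariant section $\mathcal Q\to\Gamma_{\rm Op}(Y_0)$. We define $\partial$ on the three kinds of generators of degree $1$.

A generator in $X_1$ is a tree with two vertices. Its differential is the unmarked tree minus its composite in $\mathcal P$. That composite is a combination of a corolla and, in arity one, a strand. If the output label is $c$, the inputs of the upper vertex have label $\omega^c$, and those of the lower vertex, real or phantom, have label $\omega^{\omega^c}$. After composing, all input labels are $\omega^c$ or $c$, and there is a phantom input only if there was one before. So (A) holds.

In case (i), treat $Y_1$ in the same way. Composing lowers the input label from $2\oplus c_1\oplus\dots\oplus c_m$ to at most $1\oplus c_1\oplus\dots\oplus c_m$, so (A) holds again. In case (ii), put $\partial=\partial_0$ on $Y_1$.

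On $[q|p]$, use formula (2). Let the output labels be $c_1,\dots,c_m$, and put $d=\kappa\oplus c_1\oplus\dots\oplus c_m$. Either $\kappa=1$ or $m\ge2$, so $d\ge1$ and $d>c_j$ for all $j$. Every real or phantom input of $q\circ p$ has label $\omega^d$.

In a term of $\lambda(q,p)$, each of $t_0',\dots,t_n'$ is a finite natural sum of ordinals $1$, $c_j$ and $\omega^{c_j}$. All of these are smaller than $\omega^d$. Thus (B) holds if $n\ge1$, and (A) holds if $n=0$.

By Lemma 15, $\partial$ is a perturbation on $\Xi_1$. The map $\Gamma_0\to\mathsf B$ kills its image and is bijective on $N$. Proposition 9 and Remark 10(i) give the resolution. Reversing the flow exchanges $\mathcal P$ and $\mathcal Q$, which proves the last assertion. ∎

## 6. A PROP with no minimal model

Let $\mathsf M=(\Gamma(E),\partial)$ be a free resolution of $\mathsf B$, and let $V$ be a $\mathsf B$-algebra in degree $0$. Let $C^j(\mathsf M,V)$ be the space of equivariant maps $E_j\to\mathcal{E}nd_V$. Such a map extends to a derivation $\mathsf M\to\mathcal{E}nd_V$ along the structure map of $V$. Precomposition with $\partial$ makes $C^*(\mathsf M,V)$ a complex. The following fact is standard, compare [15].

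**Lemma 16.** *The dimensions of the cohomology groups $H^j(\mathsf B,V)$ of $C^*(\mathsf M,V)$ do not depend on $\mathsf M$.*

*Proof.* Maps from a nonnegatively graded free dg PROP lift through surjective homology isomorphisms, by induction on the degree of the generators. Given a second resolution $\mathsf M'$, we therefore have a map $\mathsf M\to\mathsf M'$ over $\mathsf B$.

Let $W$ be a copy of the positive degree part of $\mathsf M'$. Form $\widetilde{\mathsf M}=\Gamma(E\oplus W\oplus\partial W)$, where $\partial W$ is a desuspended copy of $W$. The inclusion $\mathsf M\subset\widetilde{\mathsf M}$ is a homology isomorphism, because the commutator of $\partial$ with the derivation $\partial w\mapsto w$ counts the new vertices.

The tautological extension $\widetilde{\mathsf M}\to\mathsf M'$ is a surjective homology isomorphism, so it has a section. Hence $C^*(\mathsf M',V)$ is a retract of $C^*(\widetilde{\mathsf M},V)$, which is the sum of $C^*(\mathsf M,V)$ and an acyclic complex. Exchanging $\mathsf M$ and $\mathsf M'$ finishes the proof. ∎

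**The rule.** Let $\mathcal P$ have binary generators $a,b,g,c_1,\dots,c_{65}$, and let $\mathcal Q$ have binary generators $x,y,z,h$, all without symmetries.

The first input and the first output of a generator are its *main* legs, and the others are *side* legs. A word denotes a graph whose vertices are its letters, joined in a line along main legs, with the leftmost letter on top. The only relation of $\mathcal P$ is $ab=0$, and the only relation of $\mathcal Q$ is $yz=0$.

By Example 7, both operads are Koszul. Their minimal models are generated by the letters together with $[ab]$ and $[yz]$, respectively. Thus
$$\Xi(X,Y)_3\ \text{ is a free }(\Sigma_3,\Sigma_3)\text{-bimodule of rank one.}\tag{4}$$

Let $\mathsf B$ be the PROP generated by $\mathcal P$ and $\mathcal Q$ with the relations
$$xa=-ggxy,\qquad yb=az,\qquad zc_i=bc_ihh,\tag{5}$$
and $qp=0$ for all other pairs of generators. In each word of four letters, the side output of the fourth letter is joined to the side input of the second. The remaining side legs are input $2$ and output $2$. These relations have the properties listed in Theorem 5(ii).

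The source of divergence is the loop
$$xabc_i\ \to\ -ggxybc_i\ \to\ -ggxazc_i\ \to\ -gg\,(xabc_i)\,hh.$$

**A resolution.** Adjoin ternary generators $d_i=bc_i$. In $\mathsf B$ we have $ad_i=0$ and $qd_i=0$ for $q=x,y,z,h$. The only case that needs a calculation is $yd_i=azc_i=abc_ihh=0$. So $\mathsf B$ is also presented by
$$\begin{gathered}
bc_i=d_i,\qquad xa=-ggxy,\qquad yb=az,\qquad zc_i=d_ihh,\\
ab=0,\qquad ad_i=0,\qquad yz=0,\qquad qp=0\ \text{ for all other pairs}.
\end{gathered}\tag{6}$$

Let $\mathcal P'$ be the operad on $a,b,g,c_i,d_i$ with relations $ab=ad_i=bc_i=0$. Apply Section 2 to $\mathcal P'$ and $\mathcal Q$. The resulting generators $\Xi'$ are freely generated, as bimodules, by symbols $[w]$. Here $w$ is a word in which every pair of adjacent letters is a left side in (6). The degree of $[w]$ is the length of $w$ minus one. After adjusting the signs of the generators,
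$$\begin{gathered}
\partial_0[rs]=rs,\qquad \partial_0[rst]=[rs]t-r[st],\\
\partial_0[rstu]=[rst]u+[rs][tu]+r[stu].
\end{gathered}$$

Give $a,b,c_i$ the weights $4,5,3$, and all other letters weight $1$. Every rule in (6) lowers the total weight. We use total weight as the shape, with its usual order.

The rules preserve connectedness. They also preserve the following *multidegree*, with values in the free abelian group on $\mathbf x,\mathbf a,\mathbf b,\mathbf c_i$:
$$x\mapsto\mathbf x,\quad a,y\mapsto\mathbf a,\quad b,z\mapsto\mathbf b,\quad c_i\mapsto\mathbf c_i,\quad d_i\mapsto\mathbf b+\mathbf c_i,\quad g,h\mapsto0.$$

On $\Xi'_1$, let $\partial$ be the left side minus the right side of (6). Omitting the index $i$, put
$$\begin{aligned}
\partial[ubc]&=[ub]c-u[bc]-[ud]\qquad(u=a,x,z,h),\\
\partial[ybc]&=[yb]c-y[bc]-[yd]+a[zc]+[ad]h^2,\\
\partial[yzc]&=[yz]c-y[zc]-[yd]h^2,\\
\partial[xad]&=[xa]d-x[ad]-g^2x[yd],\\
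\partial[xab]&=[xa]b-x[ab]-g^2x[yb]-g^2[xa]z+g^4x[yz].
\end{aligned}$$
The other generators of degree $2$ involve only rules with right side zero, and we put $\partial=\partial_0$ on them. In degree $3$, put
$$\begin{aligned}
\partial[xabc]={}&[xab]c+[xa][bc]+x[abc]-g^2[xa][zc]\\
&-[xad]+g^2[xad]h^2+g^2x[ybc]-g^4x[yzc].
\end{aligned}\tag{7}$$

Each word on the right of these formulas arises from the word on the left by a chain of rules (6). The chain is unique up to interchanging steps at disjoint places. It therefore determines how the side legs are joined, and equal words denote equal graphs.

Substitution gives $\partial^2=0$ in degree $2$. The differentials of the eight terms of (7) are, in order,
$$\begin{aligned}
&[xa]bc-x[ab]c-g^2x[yb]c-g^2[xa]zc+g^4x[yz]c,\\
&xa[bc]+g^2xy[bc]-[xa]bc+[xa]d,\\
&x[ab]c-xa[bc]-x[ad],\\
&-g^2xa[zc]-g^4xy[zc]+g^2[xa]zc-g^2[xa]dh^2,\\
&-[xa]d+x[ad]+g^2x[yd],\\
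&g^2[xa]dh^2-g^2x[ad]h^2-g^4x[yd]h^2,\\
&g^2x[yb]c-g^2xy[bc]-g^2x[yd]+g^2xa[zc]+g^2x[ad]h^2,\\
&-g^4x[yz]c+g^4xy[zc]+g^4x[yd]h^2.
\end{aligned}$$
Their sum is zero.

The formulas in degree $2$ verify condition (b) of Proposition 9. By Remark 10, all our formulas extend to a free resolution $\mathsf M'=(\Gamma(\Xi'),\partial)$ of $\mathsf B$. Its differential preserves the multidegree and takes generators to connected graphs.

Condition (a) says that the normal forms $\mathcal P'\boxtimes\mathcal Q$ map bijectively to $\mathsf B$. The substitution $d_i\mapsto bc_i$ is a bijection between the monomial bases of $\mathcal P'$ and $\mathcal P$. Hence $\mathsf B$ is a distributive law between $\mathcal P$ and $\mathcal Q$. It is connected because the rules (6) are.

*Proof of Theorem 5.* Only (iii) remains. We compare two $\mathsf B$-algebra structures on the vector space with basis $e_0,e_1$.

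In the algebra $V$, put
$$h(e_0)=e_0\otimes e_0,\qquad g(e_1,e_0)=e_1.$$
Let all other values of $g$ and $h$ on basis elements be zero, and let all other generators act by zero. The only relation to check is $hg=0$, which holds.

Since $g$ and $h$ have multidegree zero, $C^*(\mathsf M',V)$ splits by multidegree. The only generators of multidegree $\mathbf x+\mathbf a+\mathbf b+\mathbf c_i$ are $[xad_i]$ and $[xabc_i]$. Both have biarity $(2,4)$. By (7), the corresponding summand is
$$\mathrm{Hom}(V^{\otimes4},V^{\otimes2})\longrightarrow\mathrm{Hom}(V^{\otimes4},V^{\otimes2}),\qquad\varphi\mapsto-\varphi+g^2\varphi h^2,$$
in degrees $2$ and $3$.

Let $\varphi$ send $e_0^{\otimes4}$ to $e_1\otimes e_0$ and the other basis tensors to zero. Exactly one labeling of the edges of $g^2\varphi h^2$ by basis vectors contributes. It puts $e_1$ on the main edges above $\varphi$ and $e_0$ on all other edges. Thus $g^2\varphi h^2=\varphi$. The displayed map has a nonzero kernel, and therefore a nonzero cokernel. Summing over $i$ gives
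$$\dim H^3(\mathsf B,V)\ge65.\tag{8}$$

In the algebra $V_0$, let all generators act by zero. Let $\partial_{1/2}$ be the derivation obtained from $\partial$ by keeping only the ½-trees in its values on generators. Since these values are connected, $\partial_{1/2}^2=0$ by [14, Proposition 25].

The derivation $\partial_{1/2}$ is a perturbation of $\partial_0$. Among the nonzero right sides of (6), it retains only $d_i$. By Proposition 9, it resolves the zero law $\mathsf B_0$ between $\mathcal P$ and $\mathcal Q$.

The complex $C^*(\mathsf M',V_0)$ depends only on the terms of $\partial$ with one vertex, and these are the same for $\partial_{1/2}$. So it also computes $H^*(\mathsf B_0,V_0)$. We may compute the latter from the minimal model of Proposition 6, whose cochain differential vanishes. By (4),
$$\dim H^3(\mathsf B,V_0)=\dim\mathrm{Hom}(V^{\otimes3},V^{\otimes3})=64.\tag{9}$$

Suppose now that $\mathsf M=(\Gamma(E),\partial)$ is a minimal model of $\mathsf B$. Sending $E$ to zero defines a $\mathsf B$-algebra on our vector space. In it, all operations of biarity $(m,n)$ with $m\ne n$ vanish, so this algebra is $V_0$. By minimality, $C^*(\mathsf M,V_0)$ has zero differential. The spaces of cochains do not depend on the algebra structure, so (9) gives
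$$\dim C^3(\mathsf M,V)=\dim C^3(\mathsf M,V_0)=64.$$
This contradicts (8).

Finally, any free resolution generated by $\Xi(X,Y)$ has a $64$-dimensional space of $3$-cochains, by (4). This also contradicts (8). ∎
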